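\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\bC{\mathbb{C}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\hker{\mathfrak{p}}
\def\kk{\mathfrak{k}}
\def\Hep{\mathrm{H}}
\def\btau{\boldsymbol{\tau}}
\newcommand\zm{(\boldsymbol{0})}
\newcommand\sy[1]{\mathbf{#1}}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exact Regularity for the Wick-Anderson Model]
{Time Analyticity and Exact Moduli of Continuity for the
Time-Homogeneous Parabolic Wick-Anderson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

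\subjclass[2020]{Primary 60H15; Secondary 35R60, 60G17, 60H07}
\keywords{Space White Noise, Time Analyticity, Unique Continuation,
Wick Product, Wiener Chaos}

\begin{abstract}
The solution of the one-dimensional heat equation with a space-only white
noise potential, in the Wick-It\^o-Skorokhod interpretation, is known to be
almost H\"older(3/4) in time and almost H\"older(3/2) in space. This paper
determines the exact regularity. With probability one, the solution is
holomorphic in time in the right half-plane. The exponent $3/4$ appears only
at time zero, where a law of the iterated logarithm holds. The space
derivative of a non-zero solution has exactly the L\'evy modulus of
continuity, on every interval and at every positive time. The results
extend to the whole line and to measurable diffusion coefficients.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Let $W=W(x)$ be a standard Brownian motion and let $u$ solve
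\begin{equation}
\label{eq:KL}
\begin{split}
u_t(t,x)&=u_{xx}(t,x)+u(t,x)\diamond\dot W(x),\quad t>0,\ 0<x<\pi,\\
u_x(t,0)&=u_x(t,\pi)=0,\quad u(0,x)=u_0(x),
\end{split}
\end{equation}
with $\diamond$ denoting the Wick product.

For the equation on the line, Uemura \cite{Uemura} obtained H\"older
continuity of every order below $1/2$ in both variables. Kim and Lototsky
\cite[Theorems 6.1 and 7.3]{KL} showed that the solution of \eqref{eq:KL} is
H\"older continuous of every order below $3/4$ in time and of every order
below $3/2$ in space. Kim and Scorolli \cite{KS} reached the same exponents
on the line through a Feynman-Kac formula for $u_x$. These appear to be the
best results available. The exponents are called optimal in \cite{KL,KS}
because they match those for additive noise and those suggested by classical
parabolic theory; we do not know of an earlier lower bound for \eqref{eq:KL}.

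More is known about three related equations.
\begin{enumerate}
\item If the noise is additive, then the solution is an explicit Gaussian
field. It is smooth in $t>0$, and its space derivative differs from $-W$ by
a smooth function; see \cite[Remark 5.3]{KL} and \cite{CK}.
\item If the product is understood path-wise, then the solution is given by
the semigroup of a random self-adjoint operator \cite{FN}, and so is
analytic in time. This argument does not apply to \eqref{eq:KL}: the Wick
product is not a path-wise operation, and it is unbounded in the order of
the chaos. Both solutions are analytic in the intensity of the noise
\cite{KL2}.
\item If the noise is white in time, then small increments of the solution
are close to multiples of the increments for additive noise \cite{FKM},
and exact variations and moduli of continuity are available \cite{PT,QTWX}.
\end{enumerate}

The goal of the present paper is to find the exact regularity of the solution
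of \eqref{eq:KL}. We prove that each of the following holds with probability
one.
\begin{itemize}
\item[(A)] The functions $u$ and $u_x$ extend holomorphically in $t$ to the
half-plane $\Re t>0$ (Theorem \ref{th:analytic}).
\item[(B)] For $u_0\in\mathcal C^{3/2}$ and fixed $x\in(0,\pi)$, the
function $u(\cdot,x)$ has modulus of continuity of order
$h^{3/4}\sqrt{\ln\ln(1/h)}$ on $[0,T]$, and
$$
\limsup_{t\searrow0}\frac{|u(t,x)-u_0(x)|}{t^{3/4}\sqrt{\ln\ln(1/t)}}
=\left(\frac{8(\sqrt2-1)}{3\sqrt\pi}\right)^{1/2}|u_0(x)|
$$
(Theorem \ref{th:zero} and Corollary \ref{cor:zero}).
\item[(C)] For all $t>0$ and all closed intervals $I$ simultaneously,
$$
\lim_{h\searrow0}\ \sup_{x,y\in I,\ |x-y|\le h}
\frac{|u_x(t,x)-u_x(t,y)|}{\sqrt{2h\ln(1/h)}}=\max_{x\in I}|u(t,x)|
$$
(Theorem \ref{th:modulus}).
\item[(D)] Unless $u_0=0$, the limit in (C) is positive for all $t$ and $I$,
even if $u_0$ changes sign (Theorem \ref{th:UC}). Thus $u(t,\cdot)$ is never
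H\"older(3/2) on any interval.
\end{itemize}

The proofs are written for the more general equation
\begin{equation}
\label{eq:main}
u_t=\big(a(x)u_x\big)_x+u\diamond\dot W(x),\quad t>0,\ x\in J;
\qquad u(0,\cdot)=\mu,
\end{equation}
under the following standing assumptions:
\begin{itemize}
\item either $J=\bR$, or $J=[0,\pi]$ and $au_x=0$ at the end points;
\item $a$ is non-random and measurable, and $0<a_-\le a(x)\le a_+<\infty$;
\item $\mu$ is a non-random signed Radon measure with
$\sup_x|\mu|(J\cap[x,x+1])<\infty$.
\end{itemize}
Statements (A), (C), and (D) hold in this generality, with the flux $au_x$ in
place of $u_x$. In particular, they apply to the fundamental chaos solution
of \cite[Section 8]{KL}. Regularity for measurable $a$ was left open in
\cite[Section 9.2]{KL}.

The main tool is the Laplace transform in time, which turns the chaos kernels
into products of Green's functions. This transform was used in
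\cite{BCC,CE,WXZ} to study solvability and moments of equations with
time-independent noise. We invert it along the contours familiar from the
theory of analytic semigroups \cite{Pazy}, choosing the contour according to
the order of the chaos. Statement (D) needs a further idea: the trace of the
Malliavin derivative of $u$ has the same local structure as $u$, but with the
noise multiplied by three.

Section \ref{sec:CSp} sets up a calculus for Laplace transforms of chaos
expansions. Sections \ref{sec:CSol} and \ref{sec:Incr} apply it to the
solution and to its space increments. Section \ref{sec:AdN} treats additive
noise near $t=0$. Time regularity, space regularity, and unique continuation
are the subjects of Sections \ref{sec:Time}, \ref{sec:Space}, and
\ref{sec:UC}. Section \ref{sec:FD} lists some open questions.

Throughout, intervals have positive length, $\|\cdot\|$ is the norm in the
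complex space $L_2(J^n)$, with $L_2(J^0)=\bC$, and $\Sym$ is symmetrization.
Also,
$$
\|\eta\|_p=\big(\bE|\eta|^p\big)^{1/p},\qquad
f^{(k)}=\frac{\partial^kf}{\partial t^k},\qquad \ell(t)=\ln\ln(3+1/t),
$$
$$
\bC_+=\{t\in\bC:\Re t>0\},\qquad
\Sigma=\{\lambda\in\bC:|\lambda|>1/2,\ |\arg\lambda|<\pi\},
$$
and $\Sigma_\theta=\{\lambda\in\Sigma:|\arg\lambda|\le\theta\}$ for
$\pi/2<\theta<\pi$.

\section{Chaos Expansions and Their Symbols}
\label{sec:CSp}

Let $I_n$ be the $n$-fold Wiener-It\^o integral with respect to $W$, extended
linearly to complex kernels, and write $\dot W(b)=I_1(b)$. We need three facts
from \cite[Sections 1.1 and 1.4]{Nualart}. First, integrals of different
orders are orthogonal, $I_n(f)=I_n(\Sym f)$, and
$\bE|I_n(f)|^2=n!\|\Sym f\|^2$. Second, by hypercontractivity,
\begin{equation}
\label{hyper}
\|I_n(f)\|_p\le2(p-1)^{n/2}\sqrt{n!}\,\|f\|,\quad p\ge2.
\end{equation}
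Third, for symmetric $f$ and $b\in L_2(J)$,
\begin{equation}
\label{product}
\dot W(b)I_n(f)=I_{n+1}(f\otimes b)
+nI_{n-1}\Big(\int_Jf(\cdot,z)b(z)dz\Big).
\end{equation}

\begin{definition}
A {\tt symbol} is a sequence $\sy f=(\sy f_n,\ n\ge0)$, where $\sy f_n$ is a
holomorphic function on $\Sigma$ with values in the symmetric part of
$L_2(J^n)$, such that, for some $m\in\bR$ and every $\theta\in(\pi/2,\pi)$,
\begin{equation}
\label{symbol}
\|\sy f_n(\lambda)\|\le C_\theta^{n+1}|\lambda|^{m-3n/4},\quad
\lambda\in\Sigma_\theta,\ n\ge0.
\end{equation}
For a family of symbols, $\sy f=O(\varepsilon)$ means that \eqref{symbol}
holds with an additional factor $\varepsilon$ on the right, and with $m$ and
$C_\theta$ common to the family. We write $O_m(\varepsilon)$ when the value of
$m$ matters.
\end{definition}

A number $c$ is identified with the symbol $(c,0,0,\ldots)$, and a function
$b\in L_2(J)$ with $(0,b,0,\ldots)=O(\|b\|)$. Define
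$$
(\sy f\diamond\sy g)_n=\sum_{i=0}^n\Sym(\sy f_i\otimes\sy g_{n-i}),\qquad
(D_b\sy f)_n=(n+1)\int_J\sy f_{n+1}(\cdot,z)b(z)dz.
$$
The product $\diamond$ is commutative and associative. Directly from
\eqref{symbol},
$$
O(\varepsilon)\diamond O(\varepsilon')=O(\varepsilon\varepsilon'),\qquad
\lambda\,O(\varepsilon)=O(\varepsilon),\qquad
D_b\,O(\varepsilon)=O(\varepsilon\|b\|).
$$
To apply $D_b$ to the symmetrization of a kernel, one integrates the kernel
against $b$ in each variable in turn, adds the results, and symmetrizes.
Consequently,
\begin{equation}
\label{Leibniz}
D_b(\sy f\diamond\sy g)=D_b\sy f\diamond\sy g+\sy f\diamond D_b\sy g.
\end{equation}

For $r\ge1$, let $\Gamma(r,\theta)$ be the upward-oriented contour made of the
rays $\{se^{\pm i\theta}:s\ge r\}$ and the arc
$\{re^{i\alpha}:|\alpha|\le\theta\}$. The {\tt inverse transform} of a symbol
is
\begin{equation}
\label{inverse}
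\sy f^\vee(t)=\sum_{n\ge0}I_n\big(\sy f_n^\vee(t)\big),\qquad
\sy f_n^\vee(t)=\frac1{2\pi i}\int_{\Gamma(r,\theta)}
e^{\lambda t}\,\sy f_n(\lambda)\,d\lambda,\quad t\in\bC_+,
\end{equation}
where $\pi/2+|\arg t|<\theta<\pi$. By Cauchy's theorem, the integral does not
depend on $r$ or $\theta$. It is holomorphic in $t$.

\begin{proposition}
\label{prop:inv}
Let $\sy f=O_m(\varepsilon)$.

(1) For $T\ge1$ and $0<\beta<\pi/2$, there is a number $C$ such that
\begin{equation}
\label{n-bound}
\|\sy f_n^\vee(t)\|\le\varepsilon\,C^{n+1}(n+1)^{-3n/4}\,|t|^{3n/4-m-1},
\quad 0<|t|\le T,\ |\arg t|\le\beta.
\end{equation}

(2) The series in \eqref{inverse} converges in $L_p(\Omega)$ for every
$p<\infty$, and $\sy f^\vee$ has a modification with holomorphic trajectories
on $\bC_+$. For this modification and every compact $\cK\subset\bC_+$,
\begin{equation}
\label{sup-bound}
\Big\|\sup_{t\in\cK}\big|(\sy f^\vee)^{(k)}(t)\big|\Big\|_p
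\le C(\cK,k,p)\,\varepsilon,\quad k\ge0.
\end{equation}

(3) For $c\in\bC$ and $b\in L_2(J)$,
\begin{equation}
\label{rules}
c^\vee=0,\qquad(\lambda\sy f)^\vee=\partial_t\sy f^\vee,\qquad
(\sy f\diamond b)^\vee=\dot W(b)\,\sy f^\vee-(D_b\sy f)^\vee.
\end{equation}
\end{proposition}

\begin{proof}
(1) Fix $\theta\in(\pi/2+\beta,\pi)$ and take $r=(n+1)T/|t|$. On the arc,
$|e^{\lambda t}|\le e^{(n+1)T}$. On the rays $\lambda=rse^{\pm i\theta}$,
$s\ge1$, we have $|e^{\lambda t}|\le e^{-cs}$ with $c=c(\theta,\beta)>0$. Hence
$$
\|\sy f_n^\vee(t)\|\le\varepsilon\,C_\theta^{n+1}r^{m+1-3n/4}
\Big(e^{(n+1)T}+\int_1^\infty e^{-cs}s^mds\Big),
$$
which implies \eqref{n-bound}.

(2) By \eqref{hyper}, \eqref{n-bound}, and $n!\le(n+1)^n$,
\begin{equation}
\label{chaos-bound}
\big\|I_n\big(\sy f_n^\vee(t)\big)\big\|_p
\le2\varepsilon\,C^{n+1}p^{n/2}(n+1)^{-n/4}\,|t|^{3n/4-m-1},\quad p\ge2.
\end{equation}
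The series therefore converges locally uniformly, and its sum is a holomorphic
function with values in $L_p(\Omega)$. Substitute $t=(1+z)/(1-z)$, $|z|<1$,
and expand the sum as $\sum_jc_jz^j$. Cauchy's estimates give
$\|c_j\|_p\le C(\rho,p)\varepsilon\rho^{-j}$ for every $\rho\in(0,1)$. It
follows that
$$
\Big\|\sum_j|c_j|\rho^j\Big\|_p\le C'(\rho,p)\,\varepsilon
\quad\text{for every }\rho\in(0,1).
$$
So, with probability one, the power series converges in the unit disk. It is
the required modification, and it satisfies \eqref{sup-bound} with $k=0$.
Cauchy's formula gives the case $k\ge1$.

(3) The first equality is Cauchy's theorem, the second is differentiation
under the integral, and the third is \eqref{product} summed over $n$.
\end{proof}

From now on, $\sy f^\vee$ denotes the holomorphic modification. The next
statement is a zero-one law of a type that is well known for analytic
functionals of Gaussian variables.

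\begin{proposition}
\label{prop:01}
If $\sy f$ is a symbol, $t>0$, and $\sy f_n^\vee(t)\ne0$ for some $n$, then
$\bP\big(\sy f^\vee(t)=0\big)=0$.
\end{proposition}

\begin{proof}
Put $\eta=\sy f^\vee(t)$ and $\xi_i=\dot W(\mathfrak m_i)$, where
$\{\mathfrak m_i\}$ is a real orthonormal basis in $L_2(J)$. The finite
products $\prod_i\Hep_{\alpha_i}(\xi_i)$ of Hermite polynomials with
$\sum_i\alpha_i=n$ form an orthogonal basis in the $n$-th chaos. Fix $i$ and
write
$$
\eta=\sum_{j\ge0}\eta_j\frac{\Hep_j(\xi_i)}{\sqrt{j!}},
$$
where the $\eta_j$ depend only on $\xi_l$, $l\ne i$. The $j$-th term involves
only chaoses of order at least $j$, so \eqref{chaos-bound} gives
$\sum_je^{2j}\bE|\eta_j|^2<\infty$. Hence $\sup_je^j|\eta_j|<\infty$ with
probability one. Cauchy's estimate for
$e^{zs-s^2/2}=\sum_j\Hep_j(z)s^j/j!$ on the circle $|s|=\sqrt j$ yields
$$
|\Hep_j(z)|/\sqrt{j!}\le e^{j/2+|z|\sqrt j},\quad z\in\bC.
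$$
Thus $\eta=\Phi(\xi_i)$ for a random entire function $\Phi$ that depends only
on $\xi_l$, $l\ne i$. A non-zero entire function has countably many zeros, so
the events $\{\eta=0\}$ and $\{\Phi\equiv0\}$ differ by a null set. The
indicator of $\{\eta=0\}$ is then orthogonal to all Hermite products with
$\alpha_i>0$. Since $i$ is arbitrary, the indicator is constant. It is zero
because $\bE|\eta|^2>0$.
\end{proof}

\section{The Chaos Solution and Its Symbol}
\label{sec:CSol}

Let $\mathcal Lf=(af')'$ be the non-positive self-adjoint operator in $L_2(J)$
such that $\lambda-\mathcal L$ corresponds to the form
$$
\cE_\lambda(f,\zeta)=\int_J\big(af'\bar\zeta'+\lambda f\bar\zeta\big)dx,
\quad f,\zeta\in H^1(J).
$$
We begin with bounds on its Green's function. They are of a standard kind, and
the proof uses the exponential weights of Combes and Thomas \cite{CT}.

\begin{proposition}
\label{prop:Green}
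For $\lambda\in\Sigma$, the operator $(\lambda-\mathcal L)^{-1}$ has a
continuous kernel $G_\lambda(x,y)=G_\lambda(y,x)$, holomorphic in $\lambda$,
with $G_\lambda(\cdot,y)\in H^1(J)$ and
\begin{equation}
\label{mass}
\lambda\int_JG_\lambda(z,y)dz=1.
\end{equation}
For almost all $x$, the flux $a(x)\partial_xG_\lambda(x,y)$ is equal to
\begin{equation}
\label{Q}
Q_\lambda(x,y):=\lambda\int_{J\cap(-\infty,x)}G_\lambda(z,y)dz-1_{\{y<x\}}.
\end{equation}
For every $\theta$ there are $C,\nu>0$ such that, for
$\lambda\in\Sigma_\theta$, $\kappa=|\lambda|^{1/2}$, and $x,y\in J$,
\begin{equation}
\label{GQ}
|G_\lambda(x,y)|\le C\kappa^{-1}e^{-\nu\kappa|x-y|},\qquad
|Q_\lambda(x,y)|\le Ce^{-\nu\kappa|x-y|}.
\end{equation}
\end{proposition}

\begin{proof}
Put $N(f)^2=\|f'\|^2+\kappa^2\|f\|^2$. Then
$$
|\cE_\lambda(f,f)|\ge cN(f)^2,\qquad \sup|f|^2\le2\kappa^{-1}N(f)^2,
$$
with $c=\min(a_-,1)\cos(\theta/2)$. For the first inequality, take the real
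part of $e^{-i(\arg\lambda)/2}\cE_\lambda(f,f)$. The second is the Sobolev
inequality on intervals of length $1/\kappa$. By the Lax-Milgram theorem,
there is a unique $g=G_\lambda(\cdot,y)\in H^1(J)$ with
\begin{equation}
\label{weak}
\cE_\lambda(g,\zeta)=\bar\zeta(y),\quad\zeta\in H^1(J).
\end{equation}
It depends holomorphically on $\lambda$ and continuously on $y$, and it is the
kernel of the resolvent. The choice $\bar\zeta=G_\lambda(\cdot,x)$ shows the
symmetry.

Let $\phi(x)=\nu\kappa\min(|x-y|,R)$, $f=e^\phi g$, and $\zeta=e^{2\phi}g$.
Since $g'\bar\zeta'=(f'-\phi'f)(\bar f'+\phi'\bar f)$,
$$
|\cE_\lambda(g,\zeta)-\cE_\lambda(f,f)|\le a_+(\nu+\nu^2)N(f)^2.
$$
Choose $\nu$ with $a_+(\nu+\nu^2)\le c/2$. Then \eqref{weak} gives
$$
\frac c2N(f)^2\le|f(y)|\le\sqrt{2/\kappa}\,N(f),
$$
so $N(f)\le C\kappa^{-1/2}$ and $\sup|f|\le C\kappa^{-1}$. Letting
$R\to\infty$ proves the bound on $G_\lambda$. It also shows that $g$ and $g'$
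are integrable, so \eqref{weak} extends to bounded Lipschitz $\zeta$. Taking
$\zeta=1$ gives \eqref{mass}. Taking $\zeta(z)=\int_{J\cap(z,\infty)}b(x)dx$,
with $b$ bounded and compactly supported, identifies the flux.

The bound on $Q_\lambda$ follows by integrating the bound on $G_\lambda$. For
$x\le y$ use \eqref{Q}, and for $x>y$ use
$Q_\lambda(x,y)=-\lambda\int_{J\cap(x,\infty)}G_\lambda(z,y)dz$.
\end{proof}

The kernel of the semigroup $e^{t\mathcal L}$ is
$$
\hker(t,x,y)=\frac1{2\pi i}\int_{\Gamma(r,\theta)}
e^{\lambda t}G_\lambda(x,y)d\lambda.
$$

\begin{definition}
The {\tt chaos solution} of \eqref{eq:main} is
$$
u(t,x)=u_{\zm}(t,x)+\sum_{n\ge1}I_n\big(F_n(t,x;\cdot)\big),
$$
where $u_{\zm}(t,x)=\int_J\hker(t,x,y)\mu(dy)$, and
$F_n(t,x;y_1,\ldots,y_n)$ is
$$
\int_{0<s_1<\cdots<s_n<t}\hker(t-s_n,x,y_n)\cdots\hker(s_2-s_1,y_2,y_1)
\,u_{\zm}(s_1,y_1)\,ds_1\cdots ds_n.
$$
\end{definition}

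For \eqref{eq:KL}, this is the solution of \cite[Section 3]{KL} written in
terms of multiple integrals. The choice $\mu=\delta_y$ gives the fundamental
chaos solution.

Define, suppressing $\lambda$ in the notation,
\begin{align*}
K_0(x)&=\int_JG_\lambda(x,z)\mu(dz),\\
K_n(x;y_1,\ldots,y_n)&=G_\lambda(x,y_n)K_{n-1}(y_n;y_1,\ldots,y_{n-1}),\\
M_0(x)&=\int_JQ_\lambda(x,z)\mu(dz),\\
M_n(x;y_1,\ldots,y_n)&=Q_\lambda(x,y_n)K_{n-1}(y_n;y_1,\ldots,y_{n-1}),
\end{align*}
and set $\sy u_n(x)=\Sym K_n(x)$, $\sy v_n(x)=\Sym M_n(x)$.

\begin{proposition}
\label{prop:symb}
Uniformly in $x\in J$, we have $\sy u(x)=O_{-1/2}(1)$ and $\sy v(x)=O_0(1)$. If
$\mu$ has a bounded density, then $\sy u(x)=O_{-1}(1)$. The same bounds hold
before symmetrization. Moreover, $u(t,x)=\sy u(x)^\vee(t)$ for $t>0$.
\end{proposition}

\begin{proof}
By \eqref{GQ}, $|K_0|\le C|\lambda|^{-1/2}$ and $|M_0|\le C$, and
$|K_0|\le C|\lambda|^{-1}$ in the case of a bounded density. For $n\ge1$,
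\eqref{GQ} gives
\begin{equation}
\label{recursion}
\begin{split}
\|K_n(x)\|&\le C|\lambda|^{-3/4}\sup_y\|K_{n-1}(y)\|,\\
\|M_n(x)\|&\le C|\lambda|^{-1/4}\sup_y\|K_{n-1}(y)\|.
\end{split}
\end{equation}
The bounds follow by induction. The kernels are holomorphic in $\lambda$
point-wise and locally bounded in $L_2(J^n)$, hence holomorphic with values in
$L_2(J^n)$.

Let $f$ be a scalar holomorphic function on $\Sigma$ with
$|f|\le C_\theta|\lambda|^{-1/2}$ on each $\Sigma_\theta$. Its contour integral
$f^\vee$ is continuous on $(0,\infty)$, and the choice $r=\max(1,1/t)$ shows
that $|f^\vee(t)|\le Ct^{-1/2}e^{2t}$. By Fubini's theorem and Cauchy's formula,
the Laplace transform of $f^\vee$ at $\lambda>2$ is $f(\lambda)$.

Fix $x,y_1,\ldots,y_n$ and apply this to $K_n$ and to each of its $n+1$
factors. As a function of $t$, $F_n$ is the convolution of the contour
integrals of the factors. It is therefore continuous on $(0,\infty)$, with
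Laplace transform $K_n$. Uniqueness for the Laplace transform gives
$F_n=K_n^\vee$.
\end{proof}

\section{Space Increments of the Symbols}
\label{sec:Incr}

This section contains the computations behind all the results in the space
variable. For $x<x'=x+h$ in $J$, with $h\le1$, write
$$
\Delta f=f(x')-f(x),\qquad \chi=1_{[x,x')},\qquad
h_a=\int_x^{x'}\frac{dz}{a(z)}.
$$
Then $\dot W(\chi)=\Delta W$ and, as a symbol, $\chi=O(h^{1/2})$.

Let $\sy G(x,y)$ and $\sy Q(x,y)$ be the symbols $\sy u(x)$ and $\sy v(x)$ for
$\mu=\delta_y$. All estimates for them are uniform in $y$. Reversing the order
of the variables in $K_n$ shows that $\sy G(x,y)=\sy G(y,x)$. Put
$$
\sy g(x)=\sy G(x,x),\qquad\btau(x)=\sy g(x)\diamond\sy u(x).
$$

\begin{proposition}
\label{prop:incr}
Uniformly in $x$ and $h$,
\begin{align}
\label{du}
\Delta\sy u&=\int_x^{x'}\sy v(z)\frac{dz}{a(z)}=O(h),\qquad
\Delta\sy g=O(h),\qquad\Delta\btau=O(h),\\
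\label{dv}
\Delta\sy v&=-\mu([x,x'))-\sy u(x)\diamond\chi+h\lambda\sy u(x)+O(h^{3/2}),\\
\label{trace}
D_\chi\sy u(x)&=h\btau(x)+O(h^2).
\end{align}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:Green}, $\Delta K_n=\int_x^{x'}M_n(z)dz/a(z)$. This
proves the first statement in \eqref{du}, also before symmetrization. By
symmetry, $\sy G$ has increments $O(h)$ in each variable, and the other two
statements follow.

Next, \eqref{Q} implies
$$
Q_\lambda(x',y)-Q_\lambda(x,y)=\lambda\int_x^{x'}G_\lambda(z,y)dz-\chi(y).
$$
Therefore
\begin{align*}
\Delta M_0&=\lambda\int_x^{x'}K_0(z)dz-\mu([x,x')),\\
\Delta M_n&=\lambda\int_x^{x'}K_n(z)dz
-\chi(y_n)K_{n-1}(y_n;y_1,\ldots,y_{n-1}),\quad n\ge1.
\end{align*}
Replacing $K_n(z)$ with $K_n(x)$ produces an error $O(h^2)$. Replacing
$K_{n-1}(y_n;\cdot)$ with $K_{n-1}(x;\cdot)$ produces an error of norm
$$
\Big(\int_x^{x'}\|K_{n-1}(z)-K_{n-1}(x)\|^2dz\Big)^{1/2}
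\le h^{3/2}C^{n+1}|\lambda|^{-3(n-1)/4}.
$$
After symmetrization, we get \eqref{dv}.

Setting $y_j=z$ splits $K_n(x)$ into the product of the kernel of
$\sy G_{n-j}(x,z)$ and $K_{j-1}(z)$. Summing over $j$,
$$
D_\chi\sy u(x)=\int_x^{x'}\sy G(x,z)\diamond\sy u(z)\,dz.
$$
The integrand is $\btau(x)+O(h)$, which proves \eqref{trace}.
\end{proof}

The second result is needed only in Section \ref{sec:UC}. Define
$$
\sy q(x)=2\sy Q(x,x)-1,\qquad\sy Z=\lambda\sy u+\btau,\qquad
\sy Y=\lambda\sy v+\sy q\diamond\sy u+\sy g\diamond\sy v.
$$

\begin{proposition}
\label{prop:three}
Fix an interior point $x$ of $J$ such that
\begin{equation}
\label{good}
\sup_{0<h\le1}h^{-1}|\mu|\big(J\cap[x,x+h)\big)<\infty.
\end{equation}
Then, uniformly in $h$,
\begin{align}
\label{dZ}
\Delta\sy Z&=h_a\sy Y(x)+O(h^{3/2}),\\
\label{dY}
\Delta\sy Y&=-\big(\lambda\sy u(x)+3\btau(x)\big)\diamond\chi+O(h),\\
\label{DY}
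D_\chi\big(\lambda\sy u(x)+3\btau(x)\big)&=O(h).
\end{align}
\end{proposition}

\begin{proof}
By \eqref{good}, \eqref{dv}, and \eqref{du},
\begin{equation}
\label{one}
\Delta\sy v=-\sy u(x)\diamond\chi+O(h),\qquad
\Delta\sy u=h_a\sy v(x)+O(h^{3/2}).
\end{equation}
We claim that
\begin{equation}
\label{two}
\Delta\sy q=-2\sy g(x)\diamond\chi+O(h),\qquad
\Delta\sy g=h_a\sy q(x)+O(h^{3/2}).
\end{equation}

To begin,
\begin{equation}
\label{QLip}
\sy Q(x,x')-\sy Q(x,x)=O(h).
\end{equation}
Indeed, the left-hand side is the symbol $\sy v(x)$ for the measure
$\delta_{x'}-\delta_x$. For this measure,
$K_0(z)=\int_x^{x'}Q_\lambda(y,z)dy/a(y)$. Thus $\sup|K_0|\le Ch$, and
\eqref{recursion} bounds the components with $n\ge1$. In the component with
$n=0$, both indicators from \eqref{Q} vanish, so its absolute value is at most
$|\lambda|\int_J|K_0(z)|dz\le Ch|\lambda|^{1/2}$.

Now apply \eqref{dv} with $\mu=\delta_{x'}$. Since $x'\notin[x,x')$,
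$$
\sy Q(x',x')-\sy Q(x,x')=-\sy G(x,x')\diamond\chi+O(h)
=-\sy g(x)\diamond\chi+O(h).
$$
Together with \eqref{QLip}, this is the first half of \eqref{two}. For the
second half, the symmetry of $\sy G$ and \eqref{du} give
\begin{align*}
\Delta\sy g&=\big(\sy G(x',x')-\sy G(x,x')\big)
+\big(\sy G(x',x)-\sy G(x,x)\big)\\
&=\int_x^{x'}\big(\sy Q(z,x')+\sy Q(z,x)\big)\frac{dz}{a(z)}.
\end{align*}
For $x<z<x'$, the interval $[x,z)$ contains $x$ but not $x'$. By \eqref{dv}
and \eqref{QLip},
$$
\sy Q(z,x')=\sy Q(x,x)+O(h^{1/2}),\qquad
\sy Q(z,x)=\sy Q(x,x)-1+O(h^{1/2}).
$$
This completes the proof of \eqref{two}.

Because $\Delta\sy u$ and $\Delta\sy g$ are $O(h)$,
\begin{align*}
\Delta\btau&=\Delta\sy g\diamond\sy u(x)+\sy g(x)\diamond\Delta\sy u+O(h^2),\\
\Delta\sy Y&=\lambda\Delta\sy v+\Delta\sy q\diamond\sy u(x)
+\sy g(x)\diamond\Delta\sy v+O(h).
\end{align*}
Substituting \eqref{one} and \eqref{two} gives \eqref{dZ} and \eqref{dY}.
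Finally, \eqref{trace}, applied to $\mu$ and to $\delta_x$, shows that
$D_\chi\sy u(x)$ and $D_\chi\sy g(x)$ are $O(h)$. Then \eqref{DY} follows from
\eqref{Leibniz}.
\end{proof}

\section{Additive Noise Near Time Zero}
\label{sec:AdN}

The aim here is a law of the iterated logarithm for the solution of
$U_t=\mathcal LU+\dot W(x)$, $U(0,\cdot)=0$. Fix $x\in J$. Then
$$
U(t,x)=I_1(\kk_t),\qquad\kk_t(y)=\int_0^t\hker(s,x,y)ds,
$$
so $U(\cdot,x)$ is the inverse transform of the symbol
$(0,\lambda^{-1}G_\lambda(x,\cdot),0,\ldots)=O_{-1}(1)$. Its variance is
\begin{equation}
\label{sigma}
\sigma^2(t,x)=\int_0^t\!\!\int_0^t\hker(s+r,x,x)\,ds\,dr.
\end{equation}
The variance increases with $t$, because
$\hker(s,x,x)=\|\hker(s/2,x,\cdot)\|^2$.

\begin{proposition}
\label{prop:small}
Let $X$ be a process with holomorphic trajectories on $\bC_+$, let $t_0>0$,
and put $S(t)=t^{-3/4}\big(|X(t)|+t|X'(t)|\big)$ for $t>0$. The assumptions
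below refer to all complex $t$ with $0<|t|\le t_0$ and $|\arg t|\le\pi/4$.

(1) If $\|X(t)\|_p\le A\sqrt p\,|t|^{3/4}$ for all $p\ge2$, then, with
probability one, $\limsup_{t\searrow0}S(t)/\sqrt{\ell(t)}\le C_0A$, where $C_0$
is an absolute constant.

(2) If $\|X(t)\|_2\le A|t|^{3/2}$, then $\lim_{t\searrow0}S(t)=0$ with
probability one.
\end{proposition}

\begin{proof}
Fix a closed contour $\Gamma_0$ that surrounds $[1,2]$ and lies in the sector
$|\arg z|<\pi/4$. By Cauchy's formula,
$$
S_j:=\sup_{2^{-j}\le t\le2^{1-j}}S(t)
\le C2^{3j/4}\int_{\Gamma_0}|X(2^{-j}z)|\,|dz|.
$$
In case (1), $\|S_j\|_p\le CA\sqrt p$ for large $j$. Markov's inequality with
$p=2\ln j$ gives $\bP\big(S_j>eCA\sqrt{2\ln j}\big)\le j^{-2}$. Since
$\ell(2^{-j})\sim\ln j$, the Borel-Cantelli lemma finishes the proof. In case
(2), $\|S_j\|_2\le CA2^{-3j/4}$ for large $j$, and this sequence is summable.
\end{proof}

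\begin{theorem}
\label{th:add}
There are $c,C>0$ such that $ct^{3/4}\le\sigma(t,x)\le Ct^{3/4}$ for
$0<t\le1$. With probability one,
$$
\limsup_{t\searrow0}\frac{|U(t,x)|}{\sigma(t,x)\sqrt{2\ell(t)}}=1.
$$
\end{theorem}

\begin{proof}
We omit $x$ from $U$ and $\sigma$. Taking $r=1/t$ in the contour integral for
$\kk_t$, and using \eqref{GQ} and \eqref{mass}, we find
\begin{equation}
\label{kt}
|\kk_t(y)|\le C\sqrt t\,e^{-\nu|x-y|/\sqrt t},\qquad
\int_J\kk_t(y)dy=t,\qquad0<t\le1.
\end{equation}
This gives the upper bound on $\sigma(t)=\|\kk_t\|$. It also shows that, for a
large fixed $R$, the integral of $\kk_t$ over $|y-x|\le R\sqrt t$ is at least
$t/2$. The Cauchy-Schwarz inequality then gives the lower bound.

The rest is the usual argument for Gaussian processes. For $\rho\in(0,1)$,
put $t_j=\rho^j$ and $X_j=U(t_j)/\sigma(t_j)$, so that $\ell(t_j)\sim\ln j$. The
$X_j$ are standard Gaussian, hence $\limsup_j|X_j|/\sqrt{2\ln j}\le1$. By
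\eqref{chaos-bound} and Proposition \ref{prop:small}(1), for large $j$ and
$t_j\le t\le t_{j-1}$,
$$
|U(t)-U(t_j)|\le C(\rho^{-1}-1)\,t_j^{3/4}\sqrt{\ell(t_j)},
$$
where $C$ is non-random and independent of $\rho$. Since
$\sigma(t)\ge\sigma(t_j)\ge ct_j^{3/4}$, letting $\rho\nearrow1$ shows that the
upper limit is at most one.

By \eqref{kt}, $|\bE U(s)U(t)|\le Cs\sqrt t$ for $s<t\le1$. Hence
$|\bE X_iX_j|\le C\rho^{|i-j|/4}$. Given $\varepsilon\in(0,1)$, take $\rho$ so
small that $\bE X_iX_j\le\varepsilon$ for $i\ne j$. Let $\zeta_j$, $j\ge0$, be
independent standard Gaussian variables, and let
$b_N=(1-\varepsilon)\sqrt{2\ln(2N)}$. By Slepian's inequality \cite{Slepian},
increasing the correlations of a centered Gaussian vector with unit variances
increases the distribution function of its maximum. Therefore
$$
\bP\Big(\max_{N<j\le2N}X_j\le b_N\Big)\le
\bP\Big(\sqrt\varepsilon\,\zeta_0+\sqrt{1-\varepsilon}
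\max_{1\le j\le N}\zeta_j\le b_N\Big).
$$
The right-hand side tends to zero, because $1-\varepsilon<\sqrt{1-\varepsilon}$.
So, with probability one, the maximum exceeds $b_N$ for infinitely many $N$,
and the upper limit is at least $1-\varepsilon$.
\end{proof}

\section{Time Regularity of the Chaos Solution}
\label{sec:Time}

We now prove statements (A) and (B). For $t\in\bC_+$, put
$$
u(t,x)=\sy u(x)^\vee(t),\qquad v(t,x)=\sy v(x)^\vee(t),\qquad
\tau(t,x)=\btau(x)^\vee(t).
$$
By Proposition \ref{prop:symb}, this $u$ extends the chaos solution of
\eqref{eq:main}.

\begin{theorem}
\label{th:analytic}
The fields $u$, $v$, and $\tau$ have modifications that are jointly continuous
on $\bC_+\times J$ and holomorphic in $t$ for every $x$. With probability one,
\begin{equation}
\label{flux}
u(t,x_2)-u(t,x_1)=\int_{x_1}^{x_2}v(t,z)\frac{dz}{a(z)}
\quad\text{for all }t\in\bC_+,\ x_1,x_2\in J.
\end{equation}
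Thus $v=au_x$, and both $u$ and $au_x$ are real analytic in $t>0$.
\end{theorem}

\begin{proof}
Let $\cK\subset\bC_+$ be a closed disk. The number $\mu([x,x'))$ in \eqref{dv}
has zero inverse transform. Hence Proposition \ref{prop:incr} and
\eqref{sup-bound} give, for every $p<\infty$,
$$
\Big\|\sup_{t\in\cK}\big(|\Delta u|+|\Delta v|+|\Delta\tau|\big)\Big\|_p
\le Ch^{1/2}.
$$
Regard $u,v,\tau$ as processes indexed by $x$, with values in the separable
Banach space of functions continuous on $\cK$ and holomorphic inside. The
Kolmogorov criterion holds for such processes \cite[Theorem 3.23]{Kal}, and
with $p>2$ it provides continuous modifications. Now exhaust $\bC_+$ by an
increasing sequence of disks. With probability one, the modifications are
consistent at all rational $x$, and therefore everywhere.

By \eqref{du} and \eqref{dv}, $\Delta\sy u-h_a\sy v(x)$ is the sum of a number
and a symbol $O(h^{3/2})$. Therefore
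$$
\Big\|\sup_{t\in\cK}|\Delta u-h_av(t,x)|\Big\|_2\le Ch^{3/2}.
$$
Sum over a partition of $[x_1,x_2]$ into $N$ equal parts. The total error is at
most $CN^{-1/2}$, and the Riemann sums converge by continuity of $v$. This
proves \eqref{flux} for fixed $x_1,x_2$, and continuity extends it to all
$x_1,x_2$.
\end{proof}

We use these modifications in the rest of the paper. By Cauchy's formula, all
their time derivatives are jointly continuous as well.

\begin{remark}
For $u(\cdot,x)$ as a function with values in $L_2(\Omega)$, the half-plane
cannot be enlarged in general. In \eqref{eq:KL} with $u_0=\delta_0$, the mean
$\bE u(t,0)=\pi^{-1}\sum_{k\in\mathbb Z}e^{-k^2t}$ is a theta function, and the
imaginary axis is its natural boundary.
\end{remark}

It remains to describe the behavior at $t=0$.

\begin{theorem}
\label{th:zero}
Let $\mu(dx)=u_0(x)dx$ with bounded $u_0$, and fix $x\in J$. Put
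$w(t)=u(t,x)-u_{\zm}(t,x)$ for $t>0$, and $w(0)=0$. With probability one,
\begin{equation}
\label{t-mod}
\sup_{0\le s<t\le T}\frac{|w(t)-w(s)|}{(t-s)^{3/4}\sqrt{\ell(t-s)}}<\infty
\quad\text{for every }T>0.
\end{equation}
If $u_0$ is continuous at $x$, then, with probability one,
\begin{equation}
\label{t-LIL}
\limsup_{t\searrow0}\frac{|w(t)|}{\sigma(t,x)\sqrt{2\ell(t)}}=|u_0(x)|.
\end{equation}
\end{theorem}

\begin{proof}
Write $w=w_1+R$, where $w_1$ is the first-chaos component. By
\eqref{chaos-bound} with $m=-1$, Proposition \ref{prop:small}(1) applies to
$w_1$, and Proposition \ref{prop:small}(2) applies to $R$. Hence $w(0+)=0$, and
$|w'(t)|\le C(\omega)t^{-1/4}\sqrt{\ell(t)}$ on $(0,T]$. This bound decreases
in $t$, so
$$
|w(t)-w(s)|\le C(\omega)\int_0^{t-s}r^{-1/4}\sqrt{\ell(r)}\,dr
\le C'(\omega)(t-s)^{3/4}\sqrt{\ell(t-s)}.
$$
This is \eqref{t-mod}.

Next, let $X=w_1-u_0(x)U(\cdot,x)$. By \eqref{mass}, the only non-zero
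component of the symbol of $X$ is
$$
y\mapsto G_\lambda(x,y)\int_JG_\lambda(y,z)\big(u_0(z)-u_0(x)\big)dz.
$$
Use \eqref{GQ} and $|x-y|+|y-z|\ge(|x-y|+|x-z|)/2$. The norm of this function
is then at most $C|\lambda|^{-7/4}\gamma(\kappa)$, where
$$
\gamma(\kappa)=\kappa\int_Je^{-\nu\kappa|x-z|/2}|u_0(z)-u_0(x)|\,dz.
$$
Continuity of $u_0$ at $x$ implies $\gamma(\kappa)\to0$ as $\kappa\to\infty$.
The contour with $r=1/|t|$ and \eqref{hyper} give
$$
\|X(t)\|_p\le C\sqrt p\,|t|^{3/4}\sup_{\kappa\ge|t|^{-1/2}}\gamma(\kappa),
\quad0<|t|\le1,\ |\arg t|\le\pi/4.
$$
So Proposition \ref{prop:small}(1) applies to $X$ with arbitrarily small $A$.
As a result, $w(t)-u_0(x)U(t,x)=o\big(t^{3/4}\sqrt{\ell(t)}\big)$ with
probability one, and \eqref{t-LIL} follows from Theorem \ref{th:add}.
\end{proof}

\begin{corollary}
\label{cor:zero}
Statement {\rm(B)} holds for equation \eqref{eq:KL}. In particular, if
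$u_0(x)\ne0$, then, with probability one, $u(\cdot,x)$ is not H\"older$(3/4)$ on
$[0,T]$. The same is true at an end point $x$ with $u_0'(x)=0$, with the
constant in {\rm(B)} multiplied by $\sqrt2$.
\end{corollary}

\begin{proof}
Extend $u_0$ to an even $2\pi$-periodic function. Then $u_{\zm}$ is the
convolution of $u_0$ with the Gaussian kernel, and, in both cases,
$$
|u_0(y)-u_0(x)-u_0'(x)(y-x)|\le C(x)|y-x|^{3/2},\quad y\in\bR.
$$
The time derivative of the Gaussian kernel annihilates affine functions, so
$|\partial_tu_{\zm}(t,x)|\le Ct^{-1/4}$. Thus $u_{\zm}(\cdot,x)$ is
H\"older$(3/4)$ on $[0,T]$ and does not affect \eqref{t-mod} or \eqref{t-LIL}.

At an interior point, $\hker(t,x,x)\sim(4\pi t)^{-1/2}$ as $t\searrow0$, and
\eqref{sigma} gives
$$
\sigma^2(t,x)\sim\frac{4(\sqrt2-1)}{3\sqrt\pi}\,t^{3/2}.
$$
At an end point, both expressions are doubled.
\end{proof}

\begin{remark}
The compatibility condition at the end points is necessary for any time
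exponent above $1/2$, because
$u_{\zm}(t,0)-u_0(0)=2u_0'(0)\sqrt{t/\pi}+o(\sqrt t)$.
\end{remark}

\section{Space Regularity of the Chaos Solution}
\label{sec:Space}

Statement (C) is proved in two steps. We first turn \eqref{eq:main} into an
identity for individual trajectories, and then transfer the fine properties of
$W$ to the flux $v=au_x$.

\begin{theorem}
\label{th:pathwise}
With probability one, for all $t\in\bC_+$ and $x_1<x_2$ in $J$,
\begin{equation}
\label{pathwise}
v(t,x_2)-v(t,x_1)=\int_{x_1}^{x_2}(u_t+\tau)(t,z)\,dz
-\int_{x_1}^{x_2}u(t,z)\,dW(z),
\end{equation}
where the last integral is a Riemann-Stieltjes integral. Moreover, for every
$k\ge0$ and all compact $\cK\subset\bC_+$ and $I\subset J$, there is a finite
random variable $C(\omega)$ such that
\begin{equation}
\label{linear}
\big|v^{(k)}(t,y)-v^{(k)}(t,x)+u^{(k)}(t,x)\big(W(y)-W(x)\big)\big|
\le C(\omega)|y-x|
\end{equation}
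for all $t\in\cK$ and $x,y\in I$.
\end{theorem}

\begin{proof}
Take the inverse transform of \eqref{dv}. By \eqref{rules} and \eqref{trace},
\begin{equation}
\label{local}
\Delta v+u(t,x)\Delta W-h\,(u_t+\tau)(t,x)=\sy r^\vee(t),\qquad
\sy r=O(h^{3/2}).
\end{equation}
Sum over uniform partitions, as in the proof of \eqref{flux}. The function
$u(t,\cdot)$ is locally Lipschitz by \eqref{flux}, so the sums of
$u\,\Delta W$ converge to the Riemann-Stieltjes integral. This proves
\eqref{pathwise} for fixed $t,x_1,x_2$. After integration by parts,
\eqref{pathwise} reads
$$
(v+uW)(t,x_2)-(v+uW)(t,x_1)
=\int_{x_1}^{x_2}\Big(u_t+\tau+\frac{vW}a\Big)(t,z)\,dz.
$$
Both sides are continuous in $(t,x_1,x_2)$, so one null set serves for all
values. Differentiating in $t$ shows that $v^{(k)}+u^{(k)}W$ is Lipschitz in
$x\in I$, uniformly in $t\in\cK$. By \eqref{flux}, so is $u^{(k)}$, and
\eqref{linear} follows.
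\end{proof}

\begin{remark}
By \eqref{trace}, $\tau(t,x)$ is the Malliavin derivative of $u(t,x)$ evaluated
at the point $x$. It is the usual trace term connecting the Skorokhod and
Stratonovich integrals; cf. \cite[Section 3.1]{Nualart}.
\end{remark}

\begin{theorem}
\label{th:modulus}
With probability one, for all $t\in\bC_+$, all $k\ge0$, and all compact
intervals $I\subset J$,
\begin{equation}
\label{Levy}
\lim_{h\searrow0}\ \sup_{x,y\in I,\ |x-y|\le h}
\frac{|v^{(k)}(t,y)-v^{(k)}(t,x)|}{\sqrt{2h\ln(1/h)}}
=\max_{x\in I}|u^{(k)}(t,x)|.
\end{equation}
Next, fix an interior point $x$ of $J$ and a compact interval $I\subset J$, and
let the points $x_{N,i}$ divide $I$ into $2^N$ equal parts. With probability
one, for all $t\in\bC_+$ and $k\ge0$,
\begin{align}
\label{x-LIL}
\limsup_{h\searrow0}\frac{|v^{(k)}(t,x+h)-v^{(k)}(t,x)|}{\sqrt{2h\,\ell(h)}}
&=|u^{(k)}(t,x)|,\\
\label{QV}
\lim_{N\to\infty}\sum_i|v^{(k)}(t,x_{N,i+1})-v^{(k)}(t,x_{N,i})|^2
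&=\int_I|u^{(k)}(t,z)|^2dz.
\end{align}
\end{theorem}

\begin{proof}
We use three classical properties of $W$ \cite[Section 2.9]{KarShr}. Their
exceptional sets do not depend on $t$ or $k$.

By L\'evy's theorem, the limit in \eqref{Levy} with $W$ in place of $v^{(k)}$
is equal to one. This holds simultaneously for all intervals with end points
in $\mathbb Q\cup\{\pi\}$, and then, by inclusion, for all intervals. The error
in \eqref{linear} is negligible on the scale $\sqrt{h\ln(1/h)}$, so the upper
limit in \eqref{Levy} is at most the maximum. For the lower limit, restrict
$x,y$ to a subinterval on which $|u^{(k)}(t,\cdot)|$ is within $\varepsilon$ of
the maximum, and let $\varepsilon\to0$.

In the same way, \eqref{x-LIL} follows from \eqref{linear} and the law of the
iterated logarithm for $W$ at $x$.

Finally, with probability one, the measures
$\sum_i\big(W(x_{N,i+1})-W(x_{N,i})\big)^2\delta_{x_{N,i}}$ converge weakly to
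Lebesgue measure on $I$. The squares of the errors in \eqref{linear} add up to
at most $C(\omega)2^{-N}$. This proves \eqref{QV}.
\end{proof}

\section{Unique Continuation}
\label{sec:UC}

The modulus in \eqref{Levy} is exact only if the right-hand side is positive.
This section shows that it always is, with no exceptional times and no
assumption on the sign of $\mu$.

\begin{theorem}
\label{th:UC}
Let $\mu\ne0$. With probability one, there is no $t\in\bC_+$, $k\ge0$, and
interval $I\subset J$ such that $u^{(k)}(t,\cdot)=0$ on $I$.
\end{theorem}

\begin{proof}
\emph{Step 1. For fixed $x$ and $k$, with probability one,
$u^{(k)}(\cdot,x)\not\equiv0$.}

By Proposition \ref{prop:01}, applied to $\lambda^k\sy u(x)$, it is enough to
show that $F_1^{(k)}(t,x;\cdot)\ne0$ in $L_2(J)$ for some $t>0$. Suppose not.
Then, for almost all $y$, the function $F_1(\cdot,x;y)$ is a polynomial, and
its Laplace transform $G_\lambda(x,y)K_0(y)$ is a polynomial in $1/\lambda$.
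For $y\ne x$, \eqref{GQ} shows that the transform decays faster than every
power as $\lambda\to+\infty$, so it is zero. By continuity,
$G_\lambda(x,y)K_0(y)=0$ for all $y$.

Fix $\lambda=3$. The function $g=G_\lambda(x,\cdot)$ satisfies
$g(x)=\cE_\lambda(g,g)>0$ and solves $(ag')'=\lambda g$ on each side of $x$. By
uniqueness for this linear ordinary differential equation, $g$ does not vanish
on any interval. Hence $K_0\equiv0$. Integrating \eqref{weak} with respect to
$\mu(dy)$ gives $\int\zeta\,d\mu=\cE_\lambda(K_0,\zeta)=0$ for every real
Lipschitz $\zeta$ with compact support in $J$. This contradicts $\mu\ne0$.

\emph{Step 2. Three expansions.}

Condition \eqref{good} holds at Lebesgue-almost every point. We can therefore
choose a translate of the dyadic rationals whose intersection $\mathcal D$ with
the interior of $J$ consists of such points. For $x\in\mathcal D$, put
$$
Z(t,x)=u_t(t,x)+\tau(t,x),\qquad Y(t,x)=\sy Y(x)^\vee(t).
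$$
Take $h=2^{-j}$, so that $x+h\in\mathcal D$ for large $j$. We claim that, with
probability one, for all $x\in\mathcal D$, $t\in\bC_+$, and $k\ge0$, as
$j\to\infty$,
\begin{align}
\label{e1}
\Delta v^{(k)}+u^{(k)}(t,x)\Delta W&=hZ^{(k)}(t,x)+o(h),\\
\label{e2}
\Delta Z^{(k)}&=h_aY^{(k)}(t,x)+o(h),\\
\label{e3}
\Delta Y^{(k)}&=-\big(u^{(k+1)}+3\tau^{(k)}\big)(t,x)\,\Delta W+o(h^{1/2}).
\end{align}
Indeed, by \eqref{local}, Proposition \ref{prop:three}, and \eqref{rules}, the
three remainders are the $k$-th derivatives of inverse transforms of symbols
$O(h^{3/2})$, $O(h^{3/2})$, and $O(h)$. Divide them by $h$, $h$, and $h^{1/2}$,
respectively, and take the supremum over a compact $\cK\subset\bC_+$. By
\eqref{sup-bound}, the results have $L_2(\Omega)$ norms at most $C2^{-j/2}$, and
so tend to zero with probability one. Only countably many $x$, $k$, and $\cK$
are needed, which proves the claim.

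In addition, Blumenthal's zero-one law gives, with probability one,
\begin{equation}
\label{rough}
\limsup_{j\to\infty}2^{j/2}|W(x+2^{-j})-W(x)|\ge1
\quad\text{for all }x\in\mathcal D.
\end{equation}

\emph{Step 3. Induction on the order of the derivative.}

Fix an outcome for which \eqref{flux} and \eqref{e1}--\eqref{rough} hold, and
for which the conclusion of Step 1 holds for all $x\in\mathcal D$ and $k\ge0$.
Suppose that $u^{(k)}(t_0,\cdot)=0$ on an open interval $I$. By \eqref{flux},
$v^{(k)}(t_0,\cdot)=0$ on $I$. Then \eqref{e1} gives
$$
Z^{(k)}(t_0,x)=u^{(k+1)}(t_0,x)+\tau^{(k)}(t_0,x)=0,\quad x\in\mathcal D\cap I.
$$
Since $h_a\ge h/a_+$, \eqref{e2} now gives $Y^{(k)}(t_0,\cdot)=0$ on
$\mathcal D\cap I$. By \eqref{e3} and \eqref{rough},
$$
u^{(k+1)}(t_0,x)+3\tau^{(k)}(t_0,x)=0,\quad x\in\mathcal D\cap I.
$$
The last two displays imply $u^{(k+1)}(t_0,\cdot)=0$ on $\mathcal D\cap I$ and,
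by continuity, on $I$.

Repeating the argument, $u^{(l)}(t_0,\cdot)=0$ on $I$ for every $l\ge k$. By
Theorem \ref{th:analytic}, $u^{(k)}(\cdot,x)\equiv0$ on $\bC_+$ for all
$x\in I$. For $x\in\mathcal D\cap I$, this contradicts Step 1.
\end{proof}

\begin{corollary}
Let $\mu\ne0$. With probability one, for every $t>0$ and every interval
$I\subset J$, the flux $au_x(t,\cdot)$ is not H\"older$(1/2)$ on $I$. In
particular, if $a=1$, then $u(t,\cdot)\notin\mathcal C^{3/2}(I)$.
\end{corollary}

\begin{proof}
By Theorem \ref{th:UC}, the limit in \eqref{Levy} is positive on every compact
subinterval of $I$. For a H\"older$(1/2)$ function it would be zero.
\end{proof}

\section{Further Directions}
\label{sec:FD}

The following questions are not settled here.

\subsection{Other Operators and Other Noises}
The proof of analyticity in time rests on the decay of
$\|G_\lambda(x,\cdot)\|$ in sectors, and \eqref{chaos-bound} would remain
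summable with any exponent larger than $1/2$ in place of $3/4$. We therefore
expect analyticity for the other self-adjoint boundary conditions of
\cite[Section 9.1]{KL}, and for a range of colored time-independent noises in
higher dimensions. By contrast, Sections \ref{sec:Incr}, \ref{sec:Space}, and
\ref{sec:UC} depend on formula \eqref{Q}, which is one-dimensional.

\subsection{Zeros and Singularities}
By Theorem \ref{th:UC}, the zero set of $u(t,\cdot)$ is nowhere dense for every
$t>0$. Is it locally finite, as it is for the deterministic heat equation?
Another question concerns equation \eqref{eq:KL} with $u_0\ne0$: is the
imaginary axis a natural boundary for almost every trajectory of $u(\cdot,x)$?

\begin{thebibliography}{99}

\bibitem{BCC}
R.~M. Balan, L.~Chen, and X.~Chen, \emph{Exact asymptotics of the stochastic
wave equation with time-independent noise}, Ann. Inst. Henri Poincar\'e Probab.
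Stat. \textbf{58} (2022).

\bibitem{CE}
L.~Chen and N.~Eisenberg, \emph{Interpolating the stochastic heat and wave
equations with time-independent noise: solvability and exact asymptotics},
Stoch. Partial Differ. Equ. Anal. Comput. \textbf{11} (2023).

\bibitem{CK}
I.~Cialenco and H.-J. Kim, \emph{Parameter estimation for discretely sampled
stochastic heat equation driven by space-only noise}, arXiv:2003.08920.

\bibitem{CT}
J.~M. Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for
multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973).

\bibitem{FKM}
M.~Foondun, D.~Khoshnevisan, and P.~Mahboubi, \emph{Analysis of the gradient of
the solution to a stochastic heat equation via fractional Brownian motion},
Stoch. Partial Differ. Equ. Anal. Comput. \textbf{3} (2015).

\bibitem{FN}
M.~Fukushima and S.~Nakao, \emph{On spectra of the Schr\"odinger operator with a
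white Gaussian noise potential}, Z. Wahrsch. Verw. Gebiete \textbf{37} (1977).

\bibitem{Kal}
O.~Kallenberg, \emph{Foundations of modern probability}, second ed., Springer,
2002.

\bibitem{KarShr}
I.~Karatzas and S.~E. Shreve, \emph{Brownian motion and stochastic calculus},
second ed., Springer, 1991.

\bibitem{KL}
H.-J. Kim and S.~V. Lototsky, \emph{Time-homogeneous parabolic Wick-Anderson
model in one space dimension: regularity of solution}, arXiv:1704.06995.

\bibitem{KL2}
H.-J. Kim and S.~V. Lototsky, \emph{An asymptotic comparison of two
time-homogeneous PAM models}, arXiv:1809.05796.

\bibitem{KS}
H.-J. Kim and R.~Scorolli, \emph{A Feynman-Kac approach for the spatial
derivative of the solution to the Wick stochastic heat equation driven by time
homogeneous white noise}, arXiv:2112.11051.

\bibitem{Nualart}
D.~Nualart, \emph{The Malliavin calculus and related topics}, second ed.,
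Springer, 2006.

\bibitem{Pazy}
A.~Pazy, \emph{Semigroups of linear operators and applications to partial
differential equations}, Springer, 1983.

\bibitem{PT}
J.~Posp\'{\i}\v{s}il and R.~Tribe, \emph{Exact variations for stochastic heat
equations driven by space-time white noise}, arXiv:math/0411552.

\bibitem{QTWX}
B.~Qian, M.~Tong, R.~Wang, and Y.~Xiao, \emph{Local linearization and exact
oscillations for the nonlinear stochastic heat equation with spatially rough
noise}, arXiv:2610.19535.

\bibitem{Slepian}
D.~Slepian, \emph{The one-sided barrier problem for Gaussian noise}, Bell System
Tech. J. \textbf{41} (1962).

\bibitem{Uemura}
H.~Uemura, \emph{Construction of the solution of $1$-dimensional heat equation
with white noise potential and its asymptotic behaviour}, Stochastic Anal.
Appl. \textbf{14} (1996).

\bibitem{WXZ}
X.~Wang, P.~Xia, and G.~Zheng, \emph{Hyperbolic Anderson model with
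time-independent rough noise: solvability and exact asymptotics},
arXiv:2611.37469.

\end{thebibliography}

\end{document}
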